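\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\crke}{\operatorname{cr_e}}
\newcommand{\res}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title{The cyclicity rank of empty simplices by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
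The cyclicity rank of a lattice simplex is the least number of generators of its quotient group.
Abend and Schymura showed that for $d \geq 4$ the largest cyclicity rank of an empty lattice $d$-simplex lies between $d-\lfloor \log_2 d\rfloor-1$ and $d-3$, and they found its value for all $d \leq 8$.
We give a short and self-contained proof of this theorem.
The upper bound, which includes the cyclicity of empty $4$-simplices, comes from a single sum over an affine line in~$\F_p^5$.
Neither White's classification of empty tetrahedra nor a computer is needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{lattice simplex} is a $d$-dimensional simplex in~$\R^d$ with vertices in~$\Z^d$, and it is \emph{empty} if it contains no further point of~$\Z^d$.
Every lattice polytope can be triangulated into empty simplices, and in toric geometry they describe terminal quotient singularities.
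They were classified by White~\cite{white} in dimension three and by Iglesias-Vali\~no \& Santos~\cite{is} in dimension four.

The edge vectors of a lattice simplex generate a sublattice of~$\Z^d$, and the quotient by this sublattice is a finite abelian group.
Barile et al.~\cite{bbbk} proved that this group is cyclic for every empty $4$-simplex.
Abend \& Schymura~\cite{as} studied the largest number~$\crke(d)$ of generators that it can require for an empty $d$-simplex.
Their main result is the following.

\begin{theorem}[Abend \& Schymura~\cite{as}]
\label{thm:main}
For every $d \geq 4$,
\[
d - \lfloor \log_2 d \rfloor - 1 \leq \crke(d) \leq d-3 \,.
\]
In small dimensions the values are
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
d        & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 \\ \hline
\crke(d) & 0 & 0 & 1 & 1 & 2 & 3 & 4 & 5 & 5 \text{ or } 6
\end{array}
\]
\end{theorem}

The hard part is the upper bound.
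In~\cite{as}, an analysis of Hermite normal forms reduces it to the theorem of Barile et al.
That theorem rests in turn on White's classification, which is applied in~\cite[Lem.~3]{bbbk} to four facets of the simplex.
The resulting case distinction leaves one exceptional configuration, and a further application of White's theorem excludes it.

We replace this chain by one observation.
After reduction modulo a prime~$p$, a non-cyclic empty $4$-simplex gives an affine line in~$\F_p^5$ on which one coordinate is constantly~$1$, while each of the other four runs through $0,1,\ldots,p-1$.
The coordinate sum therefore has average $2p-1$ on this line, but emptiness requires it to be at least~$2p$ at every point.
This is the proof of Theorem~\ref{thm:upper}, and to our knowledge it is new.
The lower bounds come from two point sets, the space~$\F_2^k$ and a paraboloid in~$\F_3^3$.
For the latter, a one-line identity replaces the emptiness check in dimension eight, for which~\cite{as} refers to a computer calculation or to Abend's thesis.

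The language we use is known.
The passage to subspaces over~$\F_p$ occurs in~\cite{bbbk}, and Batyrev \& Hofscheier~\cite{bh} describe lattice simplices by groups and linear codes systematically.
Summing over a code one coordinate at a time is the classical device behind Plotkin's bound~\cite{plotkin}.
We prove everything that we need for Theorem~\ref{thm:main}, apart from the structure theorem for finite abelian groups.

As a by-product, the reduction identifies the problem with a zero-sum problem studied by Zakharov~\cite{zakharov}.
In Section~\ref{sect:large}, which is not needed for Theorem~\ref{thm:main}, we deduce from his work that $\crke(d) = d - \Theta(\log d)$.
This answers~\cite[Question~5.2]{as}.

\section{Quotient Groups and the Cyclicity Rank}
\label{sect:basics}

In this section, we fix the notation.
Let $S_d = \conv\{\zero,e_1,\ldots,e_d\}$ be the standard simplex.
After a translation, any lattice simplex has the form $\Delta = AS_d$ with a non-singular matrix $A \in \Z^{d \times d}$.
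Its \emph{quotient group} is $G_\Delta = \Z^d / A\Z^d$.
By the structure theorem, there are unique integers $m_1,\ldots,m_r > 1$ such that
\begin{equation}
\label{eqn:structure}
G_\Delta \cong \Z_{m_1} \times \ldots \times \Z_{m_r} \quad\text{and}\quad m_r \mid m_{r-1} \mid \cdots \mid m_1 \,.
\end{equation}

\begin{definition}[\cite{as}]
The number~$r$ in~\eqref{eqn:structure} is the \emph{cyclicity rank} of~$\Delta$.
Its maximum over all empty lattice $d$-simplices is denoted by~$\crke(d)$.
For a prime~$p$, we write $\crk_p(d)$ for the largest $r \geq 0$ such that $G_\Delta \cong (\Z_p)^r$ for some empty lattice $d$-simplex~$\Delta$.
\end{definition}

It is convenient to fix the simplex and vary the lattice.
The map~$A^{-1}$ takes~$\Delta$ to~$S_d$, and it takes~$\Z^d$ to a lattice $L = A^{-1}\Z^d \supseteq \Z^d$.
Hence
\begin{equation}
\label{eqn:superlattice}
G_\Delta \cong L/\Z^d \,, \quad\text{and}\quad \Delta \text{ is empty if and only if } L \cap S_d = \{\zero,e_1,\ldots,e_d\} \,.
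\end{equation}
Every lattice $L \supseteq \Z^d$ arises in this way.
Indeed, if the columns of~$A^{-1}$ form a basis of~$L$, then $A\Z^d \subseteq AL = \Z^d$, so~$A$ is integral.

\section{Reduction to Linear Codes}
\label{sect:codes}

We now translate the problem into linear algebra over the field~$\F_p$.
For $t \in \F_p$, let $\res{t} \in \{0,1,\ldots,p-1\}$ be its least non-negative representative.
For $x = (x_0,\ldots,x_d) \in \F_p^{d+1}$, we consider the integer
\[
s(x) := \res{x_0} + \res{x_1} + \ldots + \res{x_d} \,.
\]
It is a multiple of~$p$ exactly on the hyperplane $V_d := \{x \in \F_p^{d+1} : x_0 + \ldots + x_d = 0\}$.

\begin{definition}
A linear subspace $C \subseteq V_d$ is an \emph{empty code} if it contains no~$x$ with $s(x) = p$.
Equivalently, $s(x) \geq 2p$ for every non-zero $x \in C$.
\end{definition}

The following dictionary is standard; compare~\cite[Lem.~3.2]{as}, \cite[proof of Thm.~1]{bbbk} and~\cite[Sect.~2]{bh}.

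\begin{lemma}
\label{lem:codes}
We have $\crke(d) = \max_p \crk_p(d)$, and $\crk_p(d)$ is the largest dimension of an empty code in~$\F_p^{d+1}$.
\end{lemma}

\begin{proof}
Let~$L$ be the lattice of an empty simplex of cyclicity rank $r \geq 1$.
By~\eqref{eqn:structure}, for any prime $p \mid m_r$ the group $L/\Z^d$ has a subgroup $L'/\Z^d \cong (\Z_p)^r$.
Since $L' \subseteq L$, the simplex of~$L'$ is empty by~\eqref{eqn:superlattice}.
This proves the first claim.

For $x \in V_d$, put $y(x) = \frac1p(\res{x_1},\ldots,\res{x_d}) \in [0,1)^d$.
This induces an isomorphism $V_d \cong (\frac1p\Z^d)/\Z^d$.
So the lattices $L \supseteq \Z^d$ with $L/\Z^d \cong (\Z_p)^r$ are exactly the sets $L = y(C) + \Z^d$, where $C \subseteq V_d$ is a subspace of dimension~$r$.
All points of~$S_d$ other than the vertices lie in $[0,1)^d$.
Those that belong to~$L$ are therefore the points~$y(x)$ with $x \in C$ and
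\[
0 < \res{x_1} + \ldots + \res{x_d} \leq p \,.
\]
As $s(x)$ is this sum rounded up to a multiple of~$p$, the condition says that $s(x) = p$.
Thus the simplex of~$L$ is empty if and only if~$C$ is an empty code.
\end{proof}

To construct empty codes, we describe them by equations.
Following Zakharov~\cite{zakharov}, we call a sequence $a_0,\ldots,a_d \in \F_p^k$ \emph{$p$-hollow} if $a_{i_1} + \ldots + a_{i_p} = \zero$ holds only for $i_1 = \ldots = i_p$.

\begin{lemma}
\label{lem:hollow}
Let $k \geq 0$.
Then $\crk_p(d) \geq d-k$ if and only if~$\F_p^k$ contains a $p$-hollow sequence of length $d+1$.
\end{lemma}

\begin{proof}
The subspaces of~$V_d$ of dimension at least $d-k$ are those cut out by~$k$ linear equations.
So they are the sets
\[
C = \{x \in V_d : x_0a_0 + \ldots + x_da_d = \zero\} \quad\text{with}\quad a_0,\ldots,a_d \in \F_p^k \,.
\]
A vector~$x$ with $s(x) = p$ is the same as a multiset of~$p$ indices $i_1,\ldots,i_p$, not all equal, in which~$i$ has multiplicity~$\res{x_i}$.
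It lies in~$C$ if and only if $a_{i_1} + \ldots + a_{i_p} = \zero$.
Hence~$C$ is an empty code exactly when $a_0,\ldots,a_d$ is $p$-hollow, and Lemma~\ref{lem:codes} applies.
\end{proof}

\section{The Upper Bound and the Case \texorpdfstring{$p=2$}{p=2}}
\label{sect:upper}

In this section, we prove the two inequalities of Theorem~\ref{thm:main}.
We begin by comparing~$x$ with~$-x$, as is done in~\cite[Sect.~3]{bh}.

\begin{lemma}
\label{lem:four}
Every non-zero vector of an empty code has at least four non-zero coordinates.
In particular, $\crke(1) = \crke(2) = 0$ and $\crke(3) \leq 1$.
\end{lemma}

\begin{proof}
If such a vector~$x$ has~$n$ non-zero coordinates, then $np = s(x) + s(-x) \geq 4p$.
So an empty code is zero if $d \leq 2$, and the map $x \mapsto x_0$ is injective on it if $d = 3$.
\end{proof}

The next proof is the averaging argument.
The case $d = 4$ of the statement is the theorem of Barile et al.

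\begin{theorem}
\label{thm:upper}
For every $d \geq 4$, we have $\crke(d) \leq d-3$.
\end{theorem}

\begin{proof}
Otherwise, by Lemma~\ref{lem:codes}, there is a prime~$p$ and an empty code in~$\F_p^{d+1}$ of dimension at least $d-2$.
Its vectors whose last $d-4$ coordinates vanish form an empty code $C \subseteq \F_p^5$ of dimension at least two.

Take a non-zero $u \in C$.
After permuting the coordinates and scaling~$u$, we may assume that $u_0 = 1$.
Since $\dim C \geq 2$, there is also a non-zero $w \in C$ with $w_0 = 0$.
By Lemma~\ref{lem:four}, none of $w_1,\ldots,w_4$ is zero.
So as~$t$ runs through~$\F_p$, the first coordinate of $u + tw$ stays equal to~$1$, and each of the other four takes every value exactly once.
Therefore
\[
\sum_{t \in \F_p} s(u+tw) = p + 4\cdot\frac{p(p-1)}{2} = 2p^2 - p \,.
\]
But each of the~$p$ summands is at least~$2p$, because $u+tw$ is a non-zero vector of~$C$.
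This is a contradiction.
\end{proof}

For the lower bound we take $p = 2$ and recover~\cite[Thm.~4.5]{as}.
The codes behind it are the shortened extended Hamming codes.

\begin{proposition}
\label{prop:binary}
For every $d \geq 1$, we have $\crk_2(d) = d - \lfloor \log_2 d \rfloor - 1$.
\end{proposition}

\begin{proof}
A sequence in~$\F_2^k$ is $2$-hollow if and only if its terms are distinct.
By Lemma~\ref{lem:hollow}, the inequality $\crk_2(d) \geq d-k$ is thus equivalent to $d+1 \leq 2^k$, that is, to $k \geq \lfloor \log_2 d \rfloor + 1$.
\end{proof}

\section{The Case \texorpdfstring{$p=3$}{p=3} and Higher Dimensions}
\label{sect:ternary}

In dimension eight, the bounds obtained so far differ by one.
As in~\cite[Prop.~5.3]{as}, where the example is modelled on nine vectors of Harborth~\cite{harborth}, the prime~$3$ closes the gap.
We take the nine points of an elliptic paraboloid, a classical example of a set without three collinear points (see Bose~\cite{bose}).

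\begin{proposition}
\label{prop:ternary}
We have $\crk_3(8) \geq 5$.
\end{proposition}

\begin{proof}
The form $q(v) = v_1^2 + v_2^2$ on~$\F_3^2$ vanishes only at the origin.
By Lemma~\ref{lem:hollow}, it suffices to show that the nine points $(v,q(v)) \in \F_3^3$ form a $3$-hollow sequence.
Suppose that three of them, not necessarily distinct, have sum zero.
Their projections to~$\F_3^2$ are then of the form $v$, $v+h$, $v-h$, and the last coordinate gives
\[
0 = q(v) + q(v+h) + q(v-h) = 3q(v) + 2q(h) = 2q(h) \,.
\]
So $h = \zero$, and the three points coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two inequalities follow from Proposition~\ref{prop:binary} and Theorem~\ref{thm:upper}.
They give the entries of the table for $4 \leq d \leq 7$ and for $d = 9$.
The entries for $d \leq 3$ follow from Lemma~\ref{lem:four} and Proposition~\ref{prop:binary}, and the entry for $d = 8$ from Theorem~\ref{thm:upper} and Proposition~\ref{prop:ternary}.
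\end{proof}

\subsection{A consequence for large dimensions}
\label{sect:large}

Abend \& Schymura~\cite[Rem.~5.4]{as} ask whether $\crk_p(d)$ is related to Harborth's zero-sum problem beyond their one example.
Lemma~\ref{lem:hollow} shows that it is.
The largest length of a $p$-hollow sequence in~$\F_p^k$ is denoted by $\mathfrak{w}(\F_p^k)$ in~\cite{zakharov}, where it is shown to govern Harborth's problem for large~$p$.
In this notation, the lemma reads
\begin{equation}
\label{eqn:egz}
\crk_p(d) = d - \min\{k : \mathfrak{w}(\F_p^k) \geq d+1\} \,.
\end{equation}
Improving on a bound of Naslund~\cite{naslund}, Zakharov~\cite[Prop.~1.3]{zakharov} proved by the polynomial method that
\begin{equation}
\label{eqn:zakharov}
\mathfrak{w}(\F_p^k) \leq \binom{2k-1}{k} + 1 \quad\text{for every prime } p \text{ and every } k \geq 1 \,.
\end{equation}
By~\eqref{eqn:egz}, the case $k = 2$ is equivalent to Theorem~\ref{thm:upper}, so the averaging argument also proves that case without polynomials.
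The general case determines the order of $d - \crke(d)$.

\begin{corollary}
For every $d \geq 4$, we have $\crke(d) \leq d - \frac12\log_2 d - 1$.
Consequently, $\crke(d) = d - \Theta(\log d)$.
\end{corollary}

\begin{proof}
Choose~$p$ with $\crk_p(d) = \crke(d)$, and let $k = d - \crke(d) \geq 3$.
Then~\eqref{eqn:egz} and~\eqref{eqn:zakharov} give $d \leq \binom{2k-1}{k} \leq 4^{k-1}$, which is the first claim.
The second follows together with Proposition~\ref{prop:binary}.
\end{proof}

Like~\cite{as}, we leave open which of the two values $\crke(9)$ takes.
By Lemmas~\ref{lem:codes} and~\ref{lem:hollow}, it equals~$6$ exactly if the following question has a positive answer.

\begin{question}
Is there a prime~$p$ for which~$\F_p^3$ contains a $p$-hollow sequence of length ten?
\end{question}

The primes $2$ and~$3$ are excluded by~\cite[Prop.~5.5]{as}, and Zakharov~\cite[Sect.~1]{zakharov} states, with the proof omitted, that $\mathfrak{w}(\F_p^3) = 9$ for all large~$p$.

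\begin{thebibliography}{10}

\bibitem{as}
L.~Abend and M.~Schymura, \emph{The cyclicity rank of empty lattice simplices}, Combinatorial Theory; arXiv:2407.01179.

\bibitem{bbbk}
M.~Barile, D.~Bernardi, A.~Borisov, and J.-M.~Kantor, \emph{On empty lattice simplices in dimension~4}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4247--4253.

\bibitem{bh}
V.~Batyrev and J.~Hofscheier, \emph{Lattice polytopes, finite abelian subgroups in $\mathrm{SL}(n,\mathbb{C})$ and coding theory}, arXiv:1309.5312 (2013).

\bibitem{bose}
R.~C.~Bose, \emph{Mathematical theory of the symmetrical factorial design}, Sankhy\=a \textbf{8} (1947), 107--166.

\bibitem{harborth}
H.~Harborth, \emph{Ein Extremalproblem f\"ur Gitterpunkte}, J. Reine Angew. Math. \textbf{262/263} (1973), 356--360.

\bibitem{is}
\'O.~Iglesias-Vali\~no and F.~Santos, \emph{The complete classification of empty lattice $4$-simplices}, Rev. Mat. Iberoam. \textbf{37} (2021), 2399--2432.

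\bibitem{naslund}
E.~Naslund, \emph{Exponential bounds for the Erd\H{o}s--Ginzburg--Ziv constant}, J. Combin. Theory Ser.~A \textbf{174} (2020), 105185.

\bibitem{plotkin}
M.~Plotkin, \emph{Binary codes with specified minimum distance}, IRE Trans. Inform. Theory \textbf{6} (1960), 445--450.

\bibitem{white}
G.~K.~White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964), 389--396.

\bibitem{zakharov}
D.~Zakharov, \emph{Convex geometry and the Erd\H{o}s--Ginzburg--Ziv problem}, Discrete Anal. (2026), Paper No.~3; arXiv:2002.09892.

\end{thebibliography}

\end{document}
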